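\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Modular companions to the Andrews--Bressoud identities}
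\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two sets of partitions are companions if they obey the same gap conditions and differ only in their smallest parts. We determine when modular forms of a given nonpositive weight are generating functions of companions. Apart from a necessary positivity and regularity condition, the only invariant is the effective central charge. In fact, for each weight, level and central charge, one fixed combination of the classical conditions of Andrews, Bressoud and Glaisher has all such forms as companions. In particular, the character of every strongly rational vertex operator algebra counts colored partitions that avoid finitely many patterns. The main step expands modular forms as integral polynomials in Andrews--Bressoud series, with no loss in the central charge.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

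Identities of Rogers--Ramanujan type usually come in small families. The members of a family share their gap conditions, differ in the restrictions on the smallest parts, and have modular generating functions. Many such families originate in representation theory. Lepowsky and Wilson \cite{LW} explained the Rogers--Ramanujan identities through the level $3$ standard modules of $A_1^{(1)}$. The same method for $A_2^{(2)}$ led Capparelli \cite{Cap} to a new pair of identities, which were proved by $q$-series methods in \cite{And94,AAG}. Gap conditions have since been found for many other characters, one family at a time; see for example \cite{FNO,Pri,DK,Yao}.

Bringmann and Mahlburg \cite{BM} kept Capparelli's gap conditions fixed and changed the smallest parts. They obtained two further companions, which involve false theta functions. The companions of a modular identity can therefore be quite unlike it, and it is natural to ask which automorphic objects occur, and which occur together. In this paper we answer these questions for modular forms of any fixed nonpositive weight.

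We begin by making the terms precise. A \emph{partition} is a finite multiset of parts, each of which has a size in $\N$ and a color from a finite set. We write $|\lambda|$ for the sum of the sizes, and $\lambda+j$ for the result of adding $j$ to each size. A \emph{gap system} $\sS$ consists of a modulus $m$ and two finite lists of nonempty partitions, the \emph{gap conditions} and the \emph{initial conditions}. A partition is \emph{admissible} if it contains, as a sub-multiset, no initial condition and no translate $\gamma+jm$ $(j\geq0)$ of a gap condition $\gamma$. We put
\[
\sS(q):=\sum_{\lambda\text{ admissible}}q^{|\lambda|}.
\]
Admissibility is preserved by deleting parts, and distant parts do not interact. The admissible partitions thus form a colored partition ideal of finite order in the sense of Andrews (Chapter 8 of \cite{And98}). Capparelli's conditions, for instance, have modulus $3$. They exclude two parts that differ by at most $1$, and two parts that differ by $2$ or $3$ and whose sum is not divisible by $3$.

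Two gap systems are \emph{companions} if, for some $X$, they have the same admissible partitions into parts larger than $X$. A companion may use additional colors for its small parts.

We need two classical examples. For $L\in\N$ and even $k\geq 2$, the \emph{Bressoud system} $\sB_k(L)$ has one color and only allows multiples of $L$. If $\psi_j$ is the multiplicity of $jL$, then it requires for $j\geq1$ that
\[
\psi_j+\psi_{j+1}\leq k-1,\quad\text{with equality only if } j\psi_j+(j+1)\psi_{j+1}\text{ is odd}.
\]
As usual, $(a;q)_\infty:=\prod_{j\geq0}(1-aq^j)$, and several arguments indicate a product.

\begin{theorem*}[\cite{Bre}]
For $i\in\{2,4,\dots,k\}$, the admissible partitions of $\sB_k(L)$ with $\psi_1<i$ have generating function $B_{k,i}(q^L)$, where
\begin{equation}\label{E:B}
B_{k,i}(q):=\frac{\left(q^i,q^{2k-i},q^{2k};q^{2k}\right)_\infty}{(q;q)_\infty}.
\end{equation}
\end{theorem*}

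\begin{remark*}
These are some of the Andrews--Bressoud identities. See \cite{KLRS} for a statement and proof that include the case $i=k$.
\end{remark*}

A \emph{Glaisher system} only bounds the multiplicity of each part. The bound lies in $\N_0\cup\{\infty\}$ and depends on the color and on the size modulo $m$, so the generating function is an infinite product. A part with bound $\infty$ is \emph{unrestricted}. A \emph{classical system} consists of one Glaisher system and finitely many Bressoud systems, imposed independently on disjoint sets of colors.

On the automorphic side, let $q:=e^{2\pi i\tau}$, and let $\eta$ be Dedekind's function. We say that $f=\sum_{n\geq0}a(n)q^n$ is \emph{modular of weight $w\in\frac12\Z$ and level $N$} if, for some $\alpha\in\Q$, the quotient $q^\alpha f/\eta^{2w}$ is a modular function for $\Gamma(N)$ without poles in the upper half-plane. We call $f$ \emph{regular of central charge $c>0$} if $a(0)=1$, all $a(n)\in\N_0$, and there is a $d$ such that on each residue class modulo $d$
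\[
\text{either } a(n)=0\text{ identically,}\qquad\text{or}\qquad \log a(n)\sim\pi\sqrt{2cn/3}.
\]
For a character, $c$ is the effective central charge.

Our main result shows that all such series are companions to Bressoud's identities.

\begin{theorem}\label{T:Main}
Let $w\leq0$.
\begin{enumerate}
\item For every rational $c>0$ and every $N$ there is a classical system $\sS$ with the following property. Every modular series of weight $w$ and level $N$ that is regular of central charge $c$ is the generating function of a companion of $\sS$.
\item Conversely, if the generating function of a gap system is nonconstant and modular of weight $w$, then it is regular. Its central charge is rational and is shared by all modular companions.
\end{enumerate}
In particular, nonconstant modular series $f_1,\dots,f_s$ of weight $w$ are generating functions of mutual companions if and only if they are regular of the same central charge.
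\end{theorem}

This gives a partition identity for every rational conformal field theory. A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite.

\begin{corollary}\label{C:VOA}
Let $V=\bigoplus_{n\geq0}V_n\neq\C$ be a strongly rational vertex operator algebra. There is a companion of a classical system that has exactly $\dim V_n$ admissible partitions of $n$, for every $n$.
\end{corollary}

Theorem \ref{T:Main} rests on the following expansion, which needs no positivity. Here and below $t\to0^+$.

\begin{theorem}\label{T:Expand}
Let $w\leq0$, $c\in\Q_{>0}$ and $N\in\N$. There is a classical system $\sS$, made of Bressoud systems $\sB_{k_j}(L_j)$ and a Glaisher system with generating function $P$, such that the following hold.
\begin{enumerate}
\item We have $\sS(e^{-t})\asymp t^{-w}e^{\frac{\pi^2c}{6t}}$.
\item For some $M$, all parts are multiples of $M$ and some part of size $M$ is unrestricted.
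\item Every modular series of weight $w$ and level $N$, with $a(n)\in\Z$ and $\log|a(n)|\leq(1+o(1))\pi\sqrt{2cn/3}$, can be written as
\begin{equation}\label{E:Expand}
f(q)=P(q)\sum_{\mathbf i}\pi_{\mathbf i}(q)\prod_jB_{k_j,i_j}\left(q^{L_j}\right),\qquad \pi_{\mathbf i}\in\Z\left[q,q^{-1}\right],
\end{equation}
where $\mathbf i=(i_j)$ runs over the vectors with $i_j\in\{2,4,\dots,k_j\}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
{\it 1.} A prototype of \eqref{E:Expand} is Klein's icosahedral formula
\[
(qj)^{\frac13}=G^{20}+228qG^{15}H^5+494q^2G^{10}H^{10}-228q^3G^5H^{15}+q^4H^{20},
\]
where $G$ and $H$ are the Rogers--Ramanujan series. The central charges agree, since $8=20\cdot\frac25$. In general $c$ may be very small compared with $N$, and the difficulty is to obtain this agreement and integral coefficients at the same time.

\smallskip
\noindent{\it 2.} The closest earlier work that we know is by Kellendonk, R\"osgen and Varnhagen \cite{KRV}. They factored certain Virasoro characters that are infinite products into Andrews--Gordon products, and so obtained path descriptions. Theorem \ref{T:Main} does not need a product formula.

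\smallskip
\noindent{\it 3.} Our systems are large, and Corollary \ref{C:VOA} is an equality of dimensions which does not construct a basis of $V$. We do not decide whether all multiplicities can be bounded, and we do not treat positive weights or false theta companions.
\end{remarks}

Section \ref{S:prelim} collects the facts on theta functions that we use. In Section \ref{S:theta} we write modular forms as quotients of integral theta series by powers of $\eta$. Section \ref{S:expand} converts these quotients into Bressoud series and proves Theorem \ref{T:Expand}. Finally, Section \ref{S:initial} absorbs the polynomials $\pi_{\mathbf i}$ into initial conditions.

\section{Theta function identities and growth at the cusps}\label{S:prelim}

For $M\in\Q_{>0}$ let $\eta_M:=\eta(M\tau)$. For $x,r\in\Q$ and $K\in\N$ set
\[
\theta_{x,K}(\tau):=\sum_{y\in x+K\Z}q^{\frac{y^2}2},\qquad
\vt_r(u)=\vt_r(u;\tau):=\sum_{n\in\Z}(-u)^nq^{\frac12\left(n+r-\frac12\right)^2},
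\]
and $\vt_r:=\vt_r(1)$. We have
\begin{equation}\label{E:shift}
\vt_{r+1}(u)=-u^{-1}\vt_r(u),\qquad \vt_{r+s}(u)=q^{rs+\frac{r(r-1)}2}\vt_s(uq^r).
\end{equation}
The triple product identity $\vt_r(u)=q^{(r-1/2)^2/2}(uq^r,q^{1-r}/u,q;q)_\infty$ gives
\begin{gather}
\prod_{j=1}^{m-1}\vt_{j/m}=\eta^{m-3}\eta_{1/m}^2,\label{E:unit}\\
\prod_{\zeta^m=1}\vt_r(\zeta)=\frac{\eta^m}{\eta_m}\vt_r(1;m\tau),\qquad
\prod_{\zeta^m=1,\,\zeta\neq1}\frac{\vt_0(\zeta)}{1-\zeta}=\eta^{m-3}\eta_m^2.\label{E:norm}
\end{gather}
We also need the identities of Euler and Jacobi,
\begin{equation}\label{E:eta}
\eta=\sum_{n\in\Z}(-1)^nq^{\frac32\left(n+\frac16\right)^2},\qquad \eta^3=\vt_{1/2}(1)\vt_{1/2}(-1)\theta_{1/2,2},
\end{equation}
and the generating function for $m$-cores \cite{GKS},
\begin{equation}\label{E:core}
\frac{\eta_m^m}{\eta}=\sum_{x\in A_{m-1}+\rho/m}q^{\frac{m|x|^2}2}.
\end{equation}
Here $A_{m-1}:=\{x\in\Z^m:\sum x_j=0\}$ and $\rho:=(\frac{1-m}2,\frac{3-m}2,\dots,\frac{m-1}2)$. For $q=e^{-t}$ and $r\notin\Z$, Poisson summation yields
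\begin{equation}\label{E:asym}
\eta\sim\sqrt{\frac{2\pi}t}e^{-\frac{\pi^2}{6t}},\quad
\theta_{x,K}\sim\frac1K\sqrt{\frac{2\pi}t},\quad
\vt_r\sim2\sin(\pi r)\sqrt{\frac{2\pi}t}e^{-\frac{\pi^2}{2t}}.
\end{equation}

By a \emph{form} of weight $w$ and level $N$ we mean a function $G$ such that $G/\eta^{2w}$ is a modular function for $\Gamma(N)$ without poles in the upper half-plane. Let $\sM$ be the set of forms, of all weights and levels, with integer Fourier coefficients. If $G\neq0$ and $x=a/b$ is in lowest terms, then
\begin{equation}\label{E:cx}
G\left(x+\frac{it}{2\pi}\right)\sim\gamma\,t^{-w}e^{\frac{\pi^2c_x(G)}{6t}},\qquad c_x(G):=-\frac{24\ord_x(G)}{b^2},
\end{equation}
with $\gamma\neq0$. Here $\ord_x$ is the leading exponent of $q$ after $x$ is moved to $\infty$ by $\mathrm{SL}_2(\Z)$. If $G\in\sM$ has weight $0$ and $x=0$, then $\gamma$ is a real cyclotomic number. We set $c_x(0):=-\infty$ and $c(G):=\sup_xc_x(G)$. Since $\ord_x(G)$ takes finitely many values, the inequality $c_x(G)>\ep>0$ bounds $b$ and leaves finitely many values for $c_x(G)$. For $M\in\N$ we have
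\begin{equation}\label{E:ceta}
c_x\left(\eta_M^{-1}\right)=\frac{\gcd(M,b)^2}{Mb^2}.
\end{equation}
This equals $\frac1M$ if $x\in\frac1M\Z$, and is at most $\frac1{4M}$ otherwise.

\begin{lemma}\label{L:dom}
Let $G\in\sM$ have level $N$. If $N\mid M$, $n\in\N_0$ and $n/M\geq c(G)$, then $\eta_M^nG$ is holomorphic at all cusps.
\end{lemma}

\begin{proof}
The order of $G$ at $a/b$ depends only on $(a,b)$ modulo $N$. Since $G$ has rational coefficients, the Galois action on modular functions (Section 6.2 of \cite{Shi}) shows that this order is unchanged when $b$ is multiplied by a unit modulo $N$. With $b':=\gcd(b,N)$ we therefore have
\[
-\ord_{a/b}(G)=-\ord_{a/b'}(G)\leq\frac{n{b'}^2}{24M}\leq\ord_{a/b}\left(\eta_M^n\right).\qedhere
\]
\end{proof}

We use two deeper results. The first is the $q$-expansion principle (Chapter II of \cite{Katz}; Section 12.3 of \cite{DI}).

\begin{theorem*}[\cite{Katz}]
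Let $N\geq5$, and let $h\in\Z((q))$ be a modular function for $\Gamma_1(N)$ without poles in the upper half-plane. Then $h$ assigns an element of $R$ to every elliptic curve $E$ over a commutative ring $R$ with a closed immersion of group schemes $\mu_N\to E$. This rule commutes with base change, and its value on $\mu_N\subset\C^\times/q^\Z$ is $h(\tau)$.
\end{theorem*}

The second concerns Hecke's Eisenstein series of weight one. For $r,s\in\Q/\Z$ put
\[
E_{r,s}(\tau):=\epsilon_{r,s}+\sum_{\substack{x\in r+\Z,\ y\in s+\Z\\ xy>0}}\sgn(x)q^{xy},
\]
where $\epsilon_{r,0}=\epsilon_{0,r}=\frac12-r$ for $0<r<1$, and $\epsilon_{r,s}=0$ otherwise. The series $E_{a/N,b/N}(N\tau)$ span the Eisenstein series of weight one on $\Gamma(N)$. For $0<r,s<1$, Kronecker's identity reads
\begin{equation}\label{E:Kron}
E_{r,s}=\frac{\eta^3\vt_{r+s}}{\vt_r\vt_s}.
\end{equation}

\begin{theorem*}[\cite{KM}]
For $N\geq3$, every holomorphic modular form on $\Gamma(N)$ of integral weight at least $2$ is a polynomial over $\C$ in the Eisenstein series of weight one on $\Gamma(N)$.
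\end{theorem*}

\section{Integral theta expansions}\label{S:theta}

Let $\sT$ be the ring generated over $\Z$ by the $\theta_{x,K}$. It is graded by weight. Its elements of weight $n/2$ are the series $\sum_{x\in\Q^n}\phi(x)q^{|x|^2/2}$, where $\phi$ is integer-valued, supported on a lattice and periodic modulo a lattice. Thus $\sT$ contains the theta series of every lattice coset for a quadratic form that is rationally equivalent to a sum of squares. By the four-square theorem, $a(x_1^2+\dots+x_4^2)$ is such a form for each $a\in\Q_{>0}$. Hence $\sT$ contains the fourth power of any integral combination of such theta series for one positive definite rational form.

For rational $c>0$ define
\[
\sA_c:=\left\{G\in\sM:\ \eta_M^{cM}G\in\sT\text{ for all sufficiently divisible }M\right\}.
\]
The goal of this section is the following.

\begin{theorem}\label{T:theta}
If $G\in\sM$ and $c>\max\{c(G),0\}$, then $G\in\sA_c$.
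\end{theorem}

Clearly $\sA_c$ is closed under sums of equal weight, and $\sA_c\sA_{c'}\subset\sA_{c+c'}$. The sets $\sA_c$ increase with $c$, because $\eta_M^4\in\sT$. We also have
\begin{equation}\label{E:basic}
\eta_M^{-4}\in\sA_{4/M},\qquad \frac{\theta_{x,K}(M\tau)}{\eta_M}\in\sA_{1/M}.
\end{equation}
The first assertion follows from the fourth power of \eqref{E:core}. For the second, note that $My^2=mM\left|\frac ym(1,\dots,1)\right|^2$. So $\theta_{x,K}(M\tau)\eta_{mM}^m/\eta_M$ is the theta series of a lattice coset in $\Q^m$ for the form $mM|x|^2$, and lies in $\sT$ when $4\mid m$.

Put $\|G\|:=\inf\{c:G\in\sA_c\}$. Then $\|GG'\|\leq\|G\|+\|G'\|$, and $\|G+G'\|\leq\max\{\|G\|,\|G'\|\}$ if the weights agree. We show in turn that $\|G\|$ is finite, that it is insensitive to denominators, and that it vanishes on Eisenstein series.

\subsection{Descent of the Tate curve}

The proof of the next lemma writes a Tate normal form in terms of theta quotients. Over $\Q$ this device was used by Streng \cite{Str}.

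\begin{lemma}\label{L:finite}
For every $G\in\sM$ we have $\|G\|<\infty$.
\end{lemma}

\begin{proof}
Let $\sR$ be the ring obtained from $\sT$ by inverting all $\eta_M^4$. By \eqref{E:basic} it suffices to show that $G\in\sR$. By \eqref{E:eta}, $\eta=(\eta^3)^3/\eta^8$ is a unit of $\sR$. The fourth power of \eqref{E:unit} shows that $\vt_r$ is a unit for $r\notin\Z$. The ring $\sR$ is stable under $\tau\mapsto m\tau$ when $m$ is a rational square. After dividing by a power of $\eta$ and rescaling, we may therefore assume that $G\in\Z((q))$ is a modular function for $\Gamma_1(N)$, with $N\geq5$ a square. By the $q$-expansion principle, we need only define $\mu_N\subset\C^\times/q^\Z$ over $\sR$.

By \eqref{E:shift}, the functions
\[
x(u):=\frac{\eta^6\vt_{1/3}(u)\vt_{-1/3}(u)}{\vt_{1/3}\vt_{-1/3}\vt_0(u)^2},\qquad
y(u):=\frac{\eta^9\vt_{-1/3}(u)^3}{u\,\vt_{-1/3}^3\vt_0(u)^3}
\]
are invariant under $u\mapsto uq$. Their only pole is at $u=1$, where $x(e^z)\sim z^{-2}$ and $y(e^z)\sim-z^{-3}$. They therefore satisfy a Weierstrass equation with invariant differential $du/u$ and discriminant $\eta^{24}$. At $u=q^{1/3}$ the function $x$ has a simple zero and $y$ a triple zero, so the equation is
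\[
E:\quad y^2+a_1xy+a_3y=x^3.
\]
By \eqref{E:shift}, the values $y(q^{-1/3})$, $x(q^{1/2})$ and $y(q^{1/2})$ are monomials in $\eta$ and in various $\vt_r$ with $r\notin\Z$, and so are units. Setting $u=q^{-1/3}$ gives $a_3=-y(q^{-1/3})\in\sR$. Setting $u=q^{1/2}$ then gives $a_1\in\sR$. Thus $E$ is an elliptic curve over $\sR$.

Collecting the powers of $u$ modulo $N$, we regard $\vt_r(u)$ as an element of $\sR':=\sR[u]/(u^N-1)$. For $r\notin\Z$ its norm to $\sR$ is a unit by \eqref{E:norm}, so it is a unit. Hence
\[
\left(x(u)\vt_0(u)^3:y(u)\vt_0(u)^3:\vt_0(u)^3\right)
\]
is a projective point over $\sR'$ with unit middle coordinate. It defines a homomorphism $\iota:\mu_N\to E$. Indeed, the required identities hold for all $\tau$ and all complex $N$-th roots of unity, and these evaluations separate the elements of $\sR'$ and of $\sR'\otimes_\sR\sR'$.

Since $\vt_0(1)=0$, we can write $\vt_0(u)=(1-u)v(u)$ in $\sR'$. By the second formula in \eqref{E:norm}, $v$ is a unit modulo $1+u+\dots+u^{N-1}$. So $\vt_0(u)$ generates the ideal $(1-u)$ of $\sR'$. The first coordinate of $\iota$ is a unit times $\vt_0(u)$, and therefore $\iota$ has trivial kernel. As a proper monomorphism, it is a closed immersion.
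\end{proof}

We deduce that, for all rational $a>0$,
\begin{equation}\label{E:dilate}
\|\theta_{x,K}(a\tau)\|=\|\eta_a\|=0,\qquad \|G(a\tau)\|=\frac{\|G\|}a.
\end{equation}
The last formula is immediate when $a$ is a square. By \eqref{E:eta} we have $\theta_{x,K}(a\tau)\eta_{aL^2}^3\in\sT$, so $\|\theta_{x,K}(a\tau)\|\leq\|\eta_a^{-3}\|/L^2$ for every $L$. This proves the first formula, and with it $\|\Theta(a\tau)\|=0$ for homogeneous $\Theta\in\sT$. Now \eqref{E:basic} gives $\|G(a\tau)\|\leq\|G\|/a$, and replacing $a$ by $1/a$ gives equality.

\subsection{Removing denominators}

\begin{lemma}\label{L:sat}
If $G\in\sM$ and $p$ is prime, then $\|pG\|=\|G\|$.
\end{lemma}

\begin{proof}
Decomposing $\Z^p$ according to the sum of the coordinates, we find for $z\in\Q$ that
\[
\theta_{z,1}(\tau)^p=\sum_{j=0}^{p-1}\Phi_j(\tau)\,\theta_{z+j/p,1}(p\tau),\qquad
\Phi_j:=\sum_{\substack{n\in\Z^p\\ n_1+\dots+n_p=j}}q^{\frac12\left(|n|^2-\frac{j^2}p\right)}.
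\]
Cyclic permutation of the coordinates shows that $\Phi_0\equiv1$ and $\Phi_j\equiv0$ modulo $p$ for $j\neq0$. Also $W:=\eta^p/\eta_p\equiv1\pmod p$. Apply Lemma \ref{L:finite} to $(\Phi_0-W)/p$ and to the $\Phi_j/p$. It gives a constant $C$, independent of $z$, such that
\begin{equation}\label{E:frob}
\left\|\frac1p\big(\theta_{z,1}(\tau)^p-W(\tau)\theta_{z,1}(p\tau)\big)\right\|\leq C.
\end{equation}

For even $L$ and $M:=3L^2$, Euler's identity gives $\eta=\sum_{r=0}^{L-1}(-1)^r\theta_{z_r,1}(M\tau)$ with $z_r:=(r+\frac16)/L$. Raise this to the $p$-th power. By the multinomial theorem, \eqref{E:dilate} and \eqref{E:frob}, we get $\eta^p=W(M\tau)\eta_p+pv$ with $\|v\|\leq C/M$. We divide by $W(M\tau)$ and take $L$ large. For every $\ep>0$ this yields
\[
\eta_p=\eta u+pv,\qquad u,v\in\sM,\quad \|u\|,\|v\|<\ep.
\]
Combining the dilations of this equation by $1,p,\dots,p^{j-1}$ gives the same kind of equation for $\eta_{p^j}$, with $2\ep$ in place of $\ep$. Since $\|\eta_{p^j}^{-1}\|\to0$, we may divide by $\eta_{p^j}$. We obtain $1=\eta u+pv$ with $\|u\|$ and $\|v\|$ arbitrarily small.

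Now fix $M_0$ and $n$ with $\eta_{M_0}^nG\in\sT$. Dilating by $M_0$ and taking the $n$-th power, we get $1=\eta_{M_0}^nu+pv$, again with $\|u\|$ and $\|v\|$ arbitrarily small. Then $G=u\cdot\eta_{M_0}^nG+v\cdot pG$ shows that $\|G\|\leq\|pG\|$. The reverse inequality is clear.
\end{proof}

By Lemma \ref{L:sat}, $\|\cdot\|$ extends with the same properties to rational multiples of elements of $\sM$.

\subsection{Proof of Theorem \ref{T:theta}}

We first show that $\|E_{r,s}\|=0$. For $r\notin\Z$, the case $m=4$ of \eqref{E:norm} reads
\[
\frac1{\vt_r}=\frac{\eta_4}{\eta^4}\cdot\frac{\vt_r(-1)\vt_r(i)\vt_r(-i)}{\vt_r(1;4\tau)},
\]
and the triple product in the numerator lies in $\sT$. Hence $\|\vt_r^{-1}\|\leq4+\frac14\|\vt_r^{-1}\|$. As the left side is finite, it is at most $\frac{16}3$. By \eqref{E:Kron}, we have $\|E_{r,s}\|\leq11$ whenever $r,s\neq0$ in $\Q/\Z$.

Since $E_{r,s}=E_{s,r}$ and $E_{0,0}=0$, we may assume that $r\neq0$. Splitting the defining sum modulo $L$ gives
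\[
E_{r,s}(\tau)=\delta_{s,0}E_{r,0}(L\tau)+\sum_{\substack{Lr'=r,\ Ls'=s\\ s'\neq0}}E_{r',s'}\left(L^2\tau\right).
\]
Thus $\|E_{r,s}\|\leq\max\{\|E_{r,0}\|/L,\,11/L^2\}$, which tends to $0$.

Now let $G$ have weight $w$, and choose a rational $c_1$ with $\max\{c(G),0\}<c_1<c$. For large and sufficiently divisible $M$, take $n\in\{c_1M,c_1M+1\}$ with $n\equiv2w\pmod2$. By Lemma \ref{L:dom}, $\eta_M^nG$ is a holomorphic form of integral weight at least $2$. By Khuri-Makdisi's theorem it is a polynomial in dilations of the $E_{r,s}$. All Fourier coefficients are rational, so the polynomial may be taken over $\Q$. Hence $\|\eta_M^nG\|=0$. By \eqref{E:basic} and \eqref{E:dilate},
\[
\|G\|\leq\left\|\eta_M^{-n}\right\|\leq\frac{n+3}M<c.
\]
This proves Theorem \ref{T:theta}. \qed

\section{Bressoud expansions and proof of Theorem \ref{T:Expand}}\label{S:expand}

The \emph{span} of a classical system is the additive group generated by the series $q^\beta P(q)\prod_jB_{k_j,i_j}(q^{L_j})$ with $\beta\in\Q$. If two classical systems are imposed on disjoint sets of colors, then their generating functions multiply, and so do their spans.

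\begin{lemma}\label{L:host}
Let $M\in\N$, and let finitely many forms $h\in\sA_c$ of weight $0$ be given. They all lie in the span of a classical system $\sS$ whose parts are multiples of $M$ and which satisfies $\sS(e^{-t})\asymp e^{\pi^2c/(6t)}$.
\end{lemma}

\subsection{Proof of Lemma \ref{L:host}}

The numerators in \eqref{E:B} are alternating theta series. The idea is that a single alternating factor makes a theta series alternate in every direction of a suitable orthogonal basis.

Choose a multiple $M_1$ of $M$ such that $n:=cM_1\geq2$ is an integer and each $h$ has the form
\[
h=\frac{\Theta}{\eta_{M_1}^n},\qquad \Theta=\sum_{x\in\Q^n}\phi(x)q^{\frac{|x|^2}2}\in\sT.
\]
Choose $D\in\N$ such that all the $\phi$ are supported on $\frac1D\Z^n$. Let $R$ be a multiple of $12D^2M_1$ such that they are periodic modulo $R\Z^n$, and put
\[
L:=M_1R,\qquad K:=2DL,\qquad M_2:=\frac{K^2}3.
\]
Then $M_2/L$ is an integer that divides $R^2$.

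By \eqref{E:eta} we have $\eta_{M_2}=\sum_l(-1)^lq^{(Kl+K/6)^2/2}$. Therefore $\eta_{M_2}\Theta=\sum_x\Phi(x)q^{|x|^2/2}$ for a function $\Phi:\frac1D\Z^{n+1}\to\Z$. This function changes sign under translation by $Ke_0$, and is periodic under $Ke_1,\dots,Ke_n$. It thus changes sign under each vector of the orthogonal (Helmert) basis
\[
v_0:=K(e_0+\dots+e_n),\qquad v_j:=K(e_0+\dots+e_{j-1}-je_j)\quad(1\leq j\leq n).
\]
Summing over representatives $x$ modulo $\bigoplus_j\Z v_j$, we obtain
\begin{equation}\label{E:helmert}
\eta_{M_2}\Theta=\sum_x\Phi(x)q^{\frac{|x|^2}2}\prod_{j=0}^n\sum_{l\in\Z}(-1)^lq^{\frac{|v_j|^2l^2}2+(x,v_j)l}.
\end{equation}
Both $\frac12|v_j|^2$ and $(x,v_j)$ are multiples of $K/D=2L$. So $k_j:=|v_j|^2/(2L)$ and $i:=k_j+(x,v_j)/L$ are even, and the inner sum equals
\[
\left(q^{iL},q^{(2k_j-i)L},q^{2k_jL};q^{2k_jL}\right)_\infty.
\]
Up to a sign and a power of $q$, this product is invariant under $i\mapsto-i$ and $i\mapsto i+2k_j$. It vanishes for $i=0$. Hence $\eta_{M_2}\Theta/\eta_L^{n+1}$ lies in the span of the system formed by $\sB_{k_0}(L),\dots,\sB_{k_n}(L)$.

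Up to a power of $q$, the remaining factor of $h$ is
\[
P(q):=\left(\frac{(q^L;q^L)_\infty}{(q^{M_1};q^{M_1})_\infty}\right)^n\prod_{\substack{j\geq1\\ M_2\nmid Lj}}\left(1-q^{Lj}\right).
\]
We claim that $P$ belongs to a Glaisher system. Its first factor counts partitions in $n$ colors into parts $M_1l$ with $R\nmid l$. Each $j$ in the second factor satisfies $R^2\nmid j$, and so equals $l$ or $Rl$ with $R\nmid l$. If $j=l$, allow the part $M_1l$ of the first color fewer than $R$ times. If $j=Rl$, allow the part $M_1l$ of the second color fewer than $R^2$ times. In both cases the generating function is multiplied by $1-q^{Lj}$. The restrictions are periodic in $l$, which proves the claim.

Finally, $\sum_j|v_j|^{-2}=K^{-2}$. By \eqref{E:asym}, the generating function of the whole system has order $e^{\pi^2c^*/(6t)}$, where
\[
c^*=\left(\frac n{M_1}-\frac{n+1}L+\frac1{M_2}\right)+\sum_{j=0}^n\left(\frac1L-\frac3{|v_j|^2}\right)=\frac n{M_1}=c.
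\]
This proves Lemma \ref{L:host}. \qed

\subsection{Proof of Theorem \ref{T:Expand}}

Theorem \ref{T:theta} requires a strict inequality, so the leading asymptotic terms must be removed first. Their coefficients are cyclotomic numbers, and one more Bressoud system supplies these.

The bound on $a(n)$ implies $c(q^\alpha f)\leq c$. By Lemma \ref{L:dom}, the forms $F\in\sM$ of weight $w$ and level $N$ with $c(F)\leq c$ form a finitely generated group. It suffices to treat its generators $F$, and we make all choices for them simultaneously.

Put $e:=-2w$. Choose a large $M$ such that $n:=cM-e\geq6$ is an integer, and such that $c_x(F)\leq\frac c2$ for $x\notin\frac1M\Z$. The form $H:=\eta_M^eF$ has weight $0$. It satisfies $c_x(H)\leq\frac nM$ on $\frac1M\Z$ and $c_x(H)\leq\frac c2$ elsewhere. Write $H$ as a finite sum $\sum_\beta H_\beta$, where $H_\beta$ has its exponents in the class $\beta\in\Q/M\Z$. Each $H_\beta$ is a linear combination of translates $H(\tau+\frac jM)$. By \eqref{E:cx}, for $q=e^{-t}$,
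\[
H_\beta=(\gamma_\beta+o(1))e^{\frac{\pi^2n}{6Mt}},
\]
where $\gamma_\beta$ is a real cyclotomic number, possibly zero.

Choose a multiple $k$ of $6$ such that all $\gamma_\beta$ lie in $\Q(\cos\frac\pi k)$, and set $M':=2kM/3$. For $i\in\{2,4,\dots,k\}$ let
\[
u_i:=\frac{\vt_{i/(2k)}(1;2kM\tau)}{\eta_{M'}}.
\]
Then $u_i\eta_{M'}/\eta_M$ is $B_{k,i}(q^M)$ times a power of $q$, and $u_{2k/3}=1$. By \eqref{E:asym}, $u_i$ tends to $\sigma_i:=\sin(\frac{\pi i}{2k})/\sin\frac\pi3$ as $q\to1$. The $\sigma_i$ span $\Q(\cos\frac\pi k)$ over $\Q$, so $\gamma_\beta=\sum_ib_{\beta,i}\sigma_i$ with $b_{\beta,i}\in\Q$.

The exponents of $u_i$ lie in one class $\beta_i$ modulo $M$. For each pair $(\beta,i)$, choose $x_1,\dots,x_4\in\Q$ with $\frac M2\sum x_j^2\in\beta-\beta_i$. Let $K$ be even and divisible by the denominators of all the $x_j$ and $b_{\beta,i}$. Put
\[
U_{\beta,i}:=\frac{M'K^n}Mb_{\beta,i}\,\theta_{0,K}(M'\tau)^2\,\theta_{0,K}(M\tau)^{n-6}\prod_{j=1}^4\theta_{x_j,K}(M\tau),
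\]
and $H':=\eta_M^{-n}\sum_{\beta,i}u_iU_{\beta,i}\in\sM$. The exponents of $\eta_M^{-n}u_iU_{\beta,i}$ lie in $\beta-\frac{nM}{24}$. We therefore choose the $x_j$ for the class $\beta+\frac{nM}{24}-\beta_i$ instead of $\beta-\beta_i$, so that these exponents lie in $\beta$. By \eqref{E:asym},
\[
\eta_M^{-n}u_iU_{\beta,i}=(b_{\beta,i}\sigma_i+o(1))e^{\frac{\pi^2n}{6Mt}}.
\]
Thus each component $(H-H')_\beta$ is $o(e^{\pi^2n/(6Mt)})$. Its absolute value has period $\frac1M$ in $\tau$, and so $c_x(H-H')<\frac nM$ for $x\in\frac1M\Z$.

Now set
\[
c':=\frac{n-2}M+\frac2{M'},\qquad h_0:=(H-H')\frac{\eta_M^2}{\eta_{M'}^2},\qquad h_i:=\sum_\beta\frac{U_{\beta,i}}{\eta_M^{n-2}\eta_{M'}^2}.
\]
By \eqref{E:ceta}, $c_x(h_0)<c'$ on $\frac1M\Z$. For all other $x$, since $M$ is large,
\[
c_x(h_0)\leq\max\left\{\frac c2,\frac c4+\frac1M\right\}+\frac2M<c-\frac{e+2}M<c'.
\]
Hence $c(h_0)<c'$, and Theorem \ref{T:theta} gives $h_0\in\sA_{c'}$. The $h_i$ lie in $\sA_{c'}$ by \eqref{E:basic}. By construction,
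\begin{equation}\label{E:final}
F=\frac{\eta_{M'}}{\eta_M^{e+1}}\left(\frac{\eta_{M'}}{\eta_M}h_0+\sum_i\frac{u_i\eta_{M'}}{\eta_M}h_i\right).
\end{equation}
Up to a power of $q$, the first factor belongs to a Glaisher system in which all allowed parts are unrestricted multiples of $M$, one of them of size $M$. Combine this system with $\sB_k(M)$ and with the system that Lemma \ref{L:host} provides for $h_0$ and the $h_i$. By \eqref{E:final}, $F$ lies in the span of the resulting system $\sS$. Since $f$ has integral exponents, we obtain \eqref{E:Expand}. Finally, \eqref{E:asym} gives $\sS(e^{-t})\asymp t^{e/2}e^{\pi^2c/(6t)}$, because
\[
\left(\frac{e+1}M-\frac1{M'}\right)+\left(\frac1M-\frac1{M'}\right)+c'=c.
\]
This proves Theorem \ref{T:Expand}. \qed

\section{Initial conditions and proof of Theorem \ref{T:Main}}\label{S:initial}

For a modulus $M$ we write $f_r:=\sum_{n\equiv r\ (M)}a(n)q^n$. Both directions of Theorem \ref{T:Main} pass through the condition
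\begin{equation}\label{E:R}
\log f_r\left(e^{-t}\right)\sim\frac{\pi^2c}{6t}\qquad\text{for all }M\text{ and }r\text{ with }f_r\neq0.
\end{equation}
For modular $f$ this forces $c\in\Q$, by \eqref{E:cx}.

\begin{proposition}\label{P:pos}
Let $f$ be modular of weight $w\leq0$ and level $N$, with $a(0)=1$ and all $a(n)\in\N_0$. If \eqref{E:R} holds with $c>0$, then $f$ is the generating function of a companion of the system $\sS$ in Theorem \ref{T:Expand}. Moreover, $f$ is regular of central charge $c$.
\end{proposition}

We need an elementary fact, which is a numerical form of Stanley decomposition.

\begin{lemma}\label{L:rat}
Let $p\in\Z[x]$. If $p(x)(1-x)^{-\ell}$ has nonnegative coefficients, then it is a finite sum of terms $x^d(1-x)^{-j}$ with $d\geq0$ and $0\leq j\leq\ell$.
\end{lemma}

\begin{proof}
We may assume that $\ell\geq1$ and $p(1)\geq1$. The coefficients eventually agree with a polynomial of degree $\ell-1$ with leading coefficient $p(1)/(\ell-1)!$. They therefore stay nonnegative when $x^d(1-x)^{-\ell}$ is subtracted, provided that $d$ is large. Now use induction on $\ell$ and $p(1)$.
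\end{proof}

\subsection{Proof of Proposition \ref{P:pos}}

The inequality $a(n)\leq e^{nt}f(e^{-t})$ shows that Theorem \ref{T:Expand} applies to $f$. Let $M$ be as in that theorem. Let $P_\infty$ be the generating function for the unrestricted parts of $\sS$. The remaining parts form a system $\sS_0$ with bounded multiplicities. Write $F_{\mathbf i}$ for the generating function of $\sS_0$ with the initial conditions $\psi_1<i_j$. In particular $\sS(q)=P_\infty F_{\mathbf k}$, where $\mathbf k:=(k_j)$. By \eqref{E:Expand},
\[
f_r=P_\infty\sum_{\mathbf i}\pi_{r,\mathbf i}F_{\mathbf i},\qquad \pi_{r,\mathbf i}\in q^r\Z\left[q^M,q^{-M}\right].
\]
From now on $r$ runs only over the classes with $f_r\neq0$. By \eqref{E:R} and \eqref{E:cx}, each of them satisfies $f_r(q)\asymp\sS(q)$ as $q\to1$.

\medskip
\noindent\emph{Step 1: Positivity at $q=1$.} Let $m$ be a multiple of the modulus that exceeds all parts in the defining conditions and all $L_j$. Call the sizes in $((J-1)m,Jm]$ the $J$-th \emph{block}. Each forbidden pattern lies within two adjacent blocks. A \emph{state} is an admissible partition of $\sS_0$ within one block, up to translation by multiples of $m$. There are finitely many states.

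Let $A^J_{\mathbf i,s}$ generate the partitions counted by $F_{\mathbf i}$ that have no part above $Jm$ and have state $s$ in block $J$. Let $T^J_s$ generate the partitions into parts above $Jm$ that may follow this state. Then
\[
F_{\mathbf i}=\sum_sA^J_{\mathbf i,s}T^J_s.
\]
The empty state $\emptyset$ may precede and follow every state, so the transition matrix of the states is primitive. The Perron--Frobenius theorem gives $A^J_{\mathbf i,s}(1)\sim\Lambda^J\xi_{\mathbf i}\omega_s$ as $J\to\infty$, with $\Lambda,\xi_{\mathbf i},\omega_s>0$.

For $0<q<1$ and $J\geq3$, the ratio $F_{\mathbf i}/F_{\mathbf k}$ lies between the smallest and the largest of the ratios $A^J_{\mathbf i,s}/A^J_{\mathbf k,s}$. Letting $q\to1$ and then $J\to\infty$, we see that $F_{\mathbf i}/F_{\mathbf k}\to\xi_{\mathbf i}/\xi_{\mathbf k}$. Since $f_r\asymp\sS$, it follows that $\sum_{\mathbf i}\pi_{r,\mathbf i}(1)\xi_{\mathbf i}>0$. We can thus fix $J_0$ such that the Laurent polynomials $p_{r,s}:=\sum_{\mathbf i}\pi_{r,\mathbf i}A^{J_0}_{\mathbf i,s}$ satisfy
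\begin{equation}\label{E:prs}
f=P_\infty\sum_{r,s}p_{r,s}T^{J_0}_s,\qquad p_{r,s}(1)\geq1.
\end{equation}

\medskip
\noindent\emph{Step 2: Positivity of the coefficients.} Fix one unrestricted part of size $M$. For $J\geq J_0+2$ and states $s,s'$, consider the partitions that consist of
\begin{itemize}
\item unrestricted parts of size at most $Jm$, other than the fixed one, and
\item parts of $\sS_0$ in the blocks $J_0+1,\dots,J-1$, which are admissible together with $s$ in block $J_0$ and $s'$ in block $J$.
\end{itemize}
Let $\nu(n)=\nu^J_{s,s'}(n)$ count those of size $n$, and put $S(n):=\sum_{l\leq n}\nu(l)$. Let $P_J$ generate the unrestricted parts above $Jm$, and let $|s'|_J$ be the size of $s'$ placed in block $J$. Then \eqref{E:prs} becomes
\begin{equation}\label{E:rho}
f=P_J\sum_{s'}q^{|s'|_J}\rho_{s'}T^J_{s'},\qquad
\rho_{s'}:=\sum_{r,s}\frac{p_{r,s}}{1-q^M}\sum_{n\geq0}\nu^J_{s,s'}(n)q^n.
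\end{equation}

We claim, in the spirit of Bateman and Erd\H{o}s \cite{BE}, that for each $\ep>0$
\begin{equation}\label{E:ratio}
\nu(n)\leq\ep S(n)\qquad\text{for all }n\geq n_0(\ep)\text{ and }J\geq J_1(\ep).
\end{equation}
Let $\kappa$ be the number of colors, and fix an integer $R>2\kappa/\ep$. Our set of partitions is closed under deleting a part. Each smaller partition arises in this way from at most $\kappa$ partitions of $n$. So at most $\kappa S(n)/R$ partitions of $n$ have more than $R$ different parts. The number of the others is at most $(1+\kappa n^2)^R$. On the other hand, $S(n)\gg n^{2R+1}$ uniformly in $J$, as soon as $2R+1$ fixed unrestricted parts are available. This proves \eqref{E:ratio}.

Write $p_{r,s}=\sum_jp_jq^j$. For $n\equiv r\pmod M$, the term $(r,s)$ contributes $\sum_jp_jS(n-j)$ to the coefficient of $q^n$ in $\rho_{s'}$. By \eqref{E:ratio} this is $(p_{r,s}(1)+O(\ep))S(n)$. Hence there is an $n_1$, independent of $J$, such that the contribution is at least $\frac12S(n)$ for $n\geq n_1$ and large $J$. As $J\to\infty$, each $\rho_{s'}$ converges coefficientwise to $f$, by \eqref{E:prs}. For large $J$ its coefficients below $n_1$ are therefore those of $f$. We fix such a $J$. All $\rho_{s'}$ now have coefficients in $\N_0$ and constant term $1$.

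\medskip
\noindent\emph{Step 3: The companion.} Let $\ell\geq2$ be the number of unrestricted parts of size at most $Jm$, and let $b$ be a large common multiple of their sizes. Each $(1-q^b)^\ell\rho_{s'}$ is a polynomial. Since $f_0\neq0$, the coefficient of $q^n$ in $\rho_\emptyset$ is $\gg n^{\ell-1}$ for large multiples $n$ of $M$. So $\rho_\emptyset-(1-q^b)^{-\ell}$ has nonnegative coefficients when $b$ is large. We apply Lemma \ref{L:rat}, in each residue class modulo $b$, to this series and to the other $\rho_{s'}$. This turns \eqref{E:rho} into
\begin{equation}\label{E:markers}
f=P_J\left(\frac{T^J_\emptyset}{(1-q^b)^\ell}+\sum_{z\in Z}\frac{q^{d_z}T^J_{s_z}}{(1-q^b)^{j_z}}\right),
\end{equation}
where $Z$ is finite, $d_z\geq1$, $0\leq j_z\leq\ell$, and the $s_z$ are states.

Keep the gap conditions of $\sS$, and forbid all of its parts of size at most $Jm$. Add parts $y_1,\dots,y_\ell$ of size $b$, and a part $z$ of size $d_z$ for each $z\in Z$. Each of these has a new color, in which no other size is allowed. Impose the following initial conditions:
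\begin{itemize}
\item At most one part from $Z$ occurs, and it occurs at most once.
\item The part $z$ does not occur together with any $y_j$ with $j>j_z$.
\item The part $z$ does not occur together with a state in block $J+1$ that may not follow $s_z$.
\end{itemize}
These are finitely many forbidden sub-multisets. The result is a companion of $\sS$, and \eqref{E:markers} is its generating function.

\medskip
\noindent\emph{Step 4: Regularity.} Suppose that $f_r\neq0$. The coefficient of $q^n$ in $\rho_\emptyset$ is positive for all $n\geq n_1$ with $n\equiv r\pmod M$. For such $n$, \eqref{E:rho} shows that $a(n)$ is at least the sum of the coefficients of $P_JT^J_\emptyset$ up to $n-n_1$. The ratio of $\sS(e^{-t})$ to this series lies between $1$ and $t^{-O(1)}$. By the Tauberian theorem of Hardy and Ramanujan \cite{HR}, the logarithm of the sum is asymptotic to $\pi\sqrt{2cn/3}$. The matching upper bound was noted at the start. So $f$ is regular with $d=M$. \qed

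\subsection{Proof of Theorem \ref{T:Main}}

Let $f$ be regular with modulus $d$. If $f_r\neq0$, then the class $r$ modulo $M$ contains a class modulo $dM$ on which $\log a(n)\sim\pi\sqrt{2cn/3}$. Hence \eqref{E:R} holds, and Proposition \ref{P:pos} proves part (1).

For part (2), let $f$ be the generating function, and put $c:=c_0(q^\alpha f)$. The coefficients are nonnegative, so $c=c(q^\alpha f)$. A holomorphic form of nonpositive weight is constant, so $c>0$. Let $T_X$ generate the admissible partitions into parts larger than $X$. If there are $\kappa$ colors, then for $0<q<1$
\[
T_X\leq f\leq T_X\prod_{n\leq X}(1-q^n)^{-\kappa}.
\]
Thus $\log T_X(e^{-t})\sim\pi^2c/(6t)$ for every $X$. In particular, all companions have the same $c$.

It remains to verify \eqref{E:R}. Suppose that some admissible $\mu$ has $|\mu|\equiv r\pmod M$. Let $X$ exceed all parts in the conditions. Let $\Gamma\subset\Z/M\Z$ be the subgroup generated by the sizes of the admissible single parts larger than $X$. By periodicity, each of these residues is attained by arbitrarily large admissible parts. For each $\delta\in\Gamma$ we may therefore add widely spaced parts to $\mu$ and obtain an admissible $\mu_\delta$ with $|\mu_\delta|\equiv r-\delta$.

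Now take $X'$ much larger than all these parts. Each partition $\lambda$ counted by $T_{X'}$ has its size in some class $\delta\in\Gamma$, and $\lambda\cup\mu_\delta$ is counted by $f_r$. This map is injective, so $q^CT_{X'}\leq f_r\leq f$ for $0<q<1$ and some constant $C$. This gives \eqref{E:R}, and $f$ is regular by Proposition \ref{P:pos}. The last assertion of the theorem follows by taking a common level. \qed

\begin{proof}[Proof of Corollary \ref{C:VOA}]
The series $f=\sum\dim(V_n)q^n$ is modular of weight $0$ by \cite{Zhu,DLN}, and it has constant term $1$. As above, $c:=c_0(q^\alpha f)$ is positive. The operator $L_{-1}$ is injective on $V_n$ for $n\geq1$, since a vector in its kernel has a constant vertex operator and hence weight $0$. So $\dim V_n$ is nondecreasing for $n\geq1$. This implies \eqref{E:R}, and Proposition \ref{P:pos} applies.
\end{proof}

\end{document}
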